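\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}

\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Ham{Ham}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\sign{sign}
\DeclareMathOperator*\hocolim{hocolim}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\goe{\mathfrak g}
\newcommand\zoe{\mathfrak z}

\begin{document}

\title{Periods of non-linear Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed $(n+2)$--form $\alpha$ on a closed manifold $M$ induces a closed
$2$--form $\tilde\alpha$ on the space $\Gr_n(M)$ of oriented
$n$--dimensional submanifolds. Haller and Vizman proved that $\tilde\alpha$
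is prequantizable if $\alpha$ is integral. For even $n$ and
$\dim M\geq2n+3$ we find the necessary and sufficient condition, which in
general is strictly weaker than integrality. In codimension two, where
$\tilde\alpha$ is the Marsden--Weinstein form, we show that $\tilde\alpha$
is often exact, for instance on all of $\Gr_6(\mathbb{HP}^2)$. We decide its
exactness for every link in $S^3$ and compute its periods for every knot.
We also construct the universal central extension of the group of exact
volume preserving diffeomorphisms in all dimensions $m\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $m$, and write
$\Gr_n(M)$ for the Fr\'echet manifold of its closed oriented
$n$--dimensional submanifolds. Integration over the submanifold turns a
closed $(n+2)$--form $\alpha$ on $M$ into a closed $2$--form $\tilde\alpha$
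on $\Gr_n(M)$. We call $\tilde\alpha$ prequantizable if it is the curvature
of a connection on a principal $\R/\Z$--bundle. The main theorem of Haller
and Vizman \cite[Theorem~1]{HV04} says that this holds whenever $[\alpha]$
is integral. Diez, Janssens, Neeb and Vizman \cite{DJNV20} refined it by
transgressing differential characters, and Chern and Ishida \cite{CI25} gave
an explicit bundle over null-homologous submanifolds of codimension two. All
these constructions start from an integral class. Here we ask which
condition on $\alpha$ is really needed.

Suppose that $n$ is even and $m\geq2n+3$. Theorem~\ref{even} gives the
complete answer, for arbitrary $M$: the form $\tilde\alpha$ is prequantizable
if and only if $\alpha$ has integral period over every closed oriented
$(n+2)$--manifold mapping to $M$. For $n\leq4$ this is the hypothesis of
\cite{HV04}, which is thus sharp. In general it is strictly weaker. The proof
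rests on the stable homology of moduli spaces of manifolds, computed by
Galatius and Randal-Williams \cite{GR17}. For odd $n$ and simply connected
$M$ we obtain the same criterion up to a finite factor.

The restriction on the codimension cannot simply be dropped. For a volume
form $\nu$, the form $\tilde\nu$ on $\Gr_{m-2}(M)$ is the symplectic form of
Marsden and Weinstein \cite{MW83}. In \cite{CI25} integrality of the volume
is quoted as being necessary for its prequantization, and the question
whether $\tilde\nu$ is exact for closed $M$ is left open, with a negative
answer expected in general. It turns out that exactness is the rule. If
$H^1(M;\Z)=0$ and $N$ is null-homologous, then $\tilde\nu$ is exact on the
component of $N$, unless the Alexander polynomials of $N$ are non-zero with
only roots of unity as zeros, $N$ has the Euler characteristic of $M$, and
$M$ has signature zero (Theorem~\ref{codim2}).

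In the classical case $M=S^3$ we can say more (Theorem~\ref{links}). The form
is non-exact on the component of a link precisely if the link is invariant
under a circle action whose orbits have non-zero linking number with it.
Among knots this leaves the unknot and the torus knots, and we compute their
periods. On the space of trefoils, for example, $\tilde\nu$ is prequantizable
if and only if $12\int\nu$ is an integer.

A vanishing result for periods also removes the integrality assumption from
the central extensions in \cite[Theorem~2]{HV04}. We obtain one Lie group
which has all components of $\Gr_{m-2}(M)$ as coadjoint orbits, and whose
universal cover is the universal central extension of the group of exact
volume preserving diffeomorphisms (Theorem~\ref{univ}). For $m=3$ the
universal extension is due to Janssens, Ryvkin and Vizman \cite{JRV}.

Some cases remain open. We do not determine the finite factor for odd
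$n\geq3$, we have no necessary condition in the range $n+3\leq m\leq2n+2$,
and for links with several components we only decide exactness.

\section{Swept cycles}

For sections $Y_1,Y_2$ of the normal bundle of $N\in\Gr_n(M)$ one has
$\tilde\alpha_N(Y_1,Y_2)=\int_Ni_{Y_2}i_{Y_1}\alpha$. By a \emph{family} we
mean a smooth map $u\mapsto N_u$ from a closed oriented surface $\Sigma$, not
necessarily connected, to $\Gr_n(M)$. Its total space
$$
E=\{(u,x)\in\Sigma\times M:x\in N_u\}
$$
is a closed oriented $(n+2)$--manifold fibering over $\Sigma$. If
$\ev:E\to M$ denotes the second projection, Fubini's theorem gives
\begin{equation}\label{period}
\int_\Sigma\tilde\alpha=\int_E\ev^*\alpha.
\end{equation}
These numbers are the \emph{periods} of $\tilde\alpha$. The classes
$\ev_*[E]$ form a group $S_n(M)$, and
\begin{equation}\label{incl}
S_n(M)\subseteq R_{n+2}(M)\subseteq H_{n+2}(M;\Z),
\end{equation}
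where $R_j(M)$ consists of the classes $f_*[W]$ with $W$ a closed oriented
$j$--manifold and $f:W\to M$.

\begin{lemm}\label{weil}
On any union of components of $\Gr_n(M)$, the form $\tilde\alpha$ is
prequantizable if and only if its periods are integers, and exact if and only
if they vanish.
\end{lemm}

\begin{proof}
The components are smoothly paracompact, so de Rham's theorem applies
\cite[Sections 16, 34 and 44]{KM97}. Every class in their second homology is
carried by a family. It remains to recall the theorem of Weil and Kostant,
that a closed $2$--form is a curvature form if and only if its class is
integral \cite[Chapter~2]{B93}.
\end{proof}

\begin{lemm}\label{generic}
Let $E\to\Sigma$ be an oriented smooth bundle of closed $n$--manifolds over a
closed oriented surface. If $m\geq2n+3$, then $g_*[E]\in S_n(M)$ for every
continuous $g:E\to M$.
\end{lemm}

\begin{proof}
The pairs of distinct points in a common fiber form a manifold of dimension
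$2n+2<m$, and the vertical unit vectors form one of dimension $2n+1<m$. By
transversality $g$ is homotopic to a smooth map which is injective and
immersive on each fiber. The images of the fibers form a family.
\end{proof}

\section{Grassmannians of large codimension}

We first recall the result we need from \cite{GR17}. Let $n=2k\geq2$, let $B$
be path connected, and let $\theta:B\to BO(n)$ be a map. Write $MT\theta$ for
the Thom spectrum of $-\theta^*\gamma_n$, where $\gamma_n$ is the universal
bundle. A $\theta$--structure on an $n$--manifold is a bundle map from its
tangent bundle to $\theta^*\gamma_n$. Let $\mathcal N_0$ be the moduli space
of compact $\theta$--manifolds with boundary $S^{n-1}$, with a fixed
structure along the boundary, whose map to $B$ is $k$--connected. Attaching
copies of $([0,1]\times S^{n-1})\#(S^k\times S^k)$, with the standard
structure on $S^k\times S^k$, gives maps of such moduli spaces
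$\mathcal N_0\to\mathcal N_1\to\cdots$. By \cite[Theorem~1.5]{GR17}, if
$\mathcal N_0\neq\emptyset$, the Pontryagin--Thom map
\begin{equation}\label{grw}
\hocolim_{g\to\infty}\mathcal N_g\to\Omega^\infty MT\theta
\end{equation}
is an isomorphism on integral homology. This includes $n=2$ and $n=4$, and
there is no assumption on $\pi_1(B)$. The idea of using such a theorem to
turn bordism data into fiber bundles goes back to \cite{GR14}; see
\cite{KR20} for bundles over surfaces.

\begin{prop}\label{dominate}
For every closed connected oriented manifold $W$ of even dimension $n+2$
there is an oriented smooth bundle $E\to\Sigma$ of closed $n$--manifolds over
a closed oriented surface, and a map $g:E\to W$ with $g_*[E]=[W]$.
\end{prop}

\begin{proof}
For $n=0$ take $E=\Sigma=W$. Let $n=2k\geq2$ and $B=W\times BSO(n)$, with
$\theta$ given by the second projection. Up to homotopy a
$\theta$--structure is an orientation together with a map to $W$. Consider
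$$
s:H_2(\Omega^\infty MT\theta)\to H_2(MT\theta)\cong H_{n+2}(B)\to H_{n+2}(W),
$$
where the first arrow is the homology suspension and the isomorphism is
Thom's. The map $s$ is invariant under translations of the infinite loop
space. If $\Sigma\to\Omega^\infty MT\theta$ is the Pontryagin--Thom map of an
oriented bundle $E\to\Sigma$ of closed manifolds with a map $g:E\to W$, then
$s[\Sigma]=g_*[E]$.

We claim that $[W]$ lies in the image of $s$. Let $W_0$ be $W$ with an open
disc removed. It has the homotopy type of a complex of dimension at most
$n+1$. Hence the only obstruction to two independent vector fields on $W_0$
is the integral Stiefel--Whitney class in $H^{n+1}(W_0;\Z)$. By a theorem of
Massey \cite{M62}, this class vanishes on every closed oriented manifold of
even dimension $n+2$. Thus $TW_0\cong\xi\oplus\R^2$ with $\xi$ oriented of
rank $n$. The tangent bundle of
$$
V=\partial(W_0\times[0,1])\cong W\#(-W)
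$$
is therefore stably isomorphic to the pull back of $\xi\oplus\R^2$.
Collapsing the second summand gives a map $c:V\to W$ of degree one. The
Pontryagin--Thom construction turns $V$, $c$, $\xi$ and the stable
isomorphism into an element of $\pi_2(MT\theta)$, and $s$ sends its Hurewicz
image to $c_*[V]=[W]$.

Next, there is a closed oriented $n$--manifold with a map to $W$ such that
the resulting map to $B$ is $k$--connected. For $n=2$ take a surface whose
fundamental group maps onto $\pi_1(W)$. For $n\geq4$ apply surgery below the
middle dimension over $W\times BSO$ \cite[Corollary~1]{K99}, and use that
$BSO(n)\to BSO$ is $n$--connected. We may assume that the map to $W$ is
constant on a disc. Removing the disc we obtain a point of $\mathcal N_0$. We
stabilize with cobordisms on which the map to $W$ is constant.

By \eqref{grw}, a class with image $[W]$ under $s$ comes from some
$H_2(\mathcal N_g)$, where it is carried by a closed oriented surface
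$\Sigma$. So we have an oriented bundle over $\Sigma$ with boundary
$\Sigma\times S^{n-1}$, and a map to $W$ which is constant on the boundary.
Gluing in $\Sigma\times D^n$ yields $E$ and $g$. Up to translation, the
Pontryagin--Thom map of $E$ is the restriction of \eqref{grw} to $\Sigma$.
Hence $g_*[E]=[W]$.
\end{proof}

\begin{theo}\label{even}
Let $M$ be a closed connected $m$--manifold and $\alpha$ a closed
$(n+2)$--form on $M$. The form $\tilde\alpha$ on $\Gr_n(M)$ is prequantizable
provided that
\begin{equation}\label{cond}
\int_Wf^*\alpha\in\Z
\end{equation}
for all closed oriented $(n+2)$--manifolds $W$ and all smooth $f:W\to M$. If
$n$ is even and $m\geq2n+3$, then $S_n(M)=R_{n+2}(M)$, and \eqref{cond} is
also necessary.
\end{theo}

\begin{proof}
Sufficiency follows from \eqref{period} and Lemma~\ref{weil}. Let $n$ be even
and $m\geq2n+3$. Given $f:W\to M$ with $W$ connected, take $g:E\to W$ from
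Proposition~\ref{dominate}. Then $f_*[W]=(f\circ g)_*[E]$ lies in $S_n(M)$ by
Lemma~\ref{generic}. So the first inclusion in \eqref{incl} is an equality,
and Lemma~\ref{weil} gives the necessity.
\end{proof}

\begin{rema}
By Thom \cite{T54}, $R_j(M)$ has finite index in $H_j(M;\Z)$ and equals it
for $j\leq6$. So for $n=0,2,4$ and $m\geq2n+3$, the form $\tilde\alpha$ is
prequantizable if and only if $[\alpha]$ is integral. For $n=2$ and simply
connected $M$, the homology of spaces of surfaces in $M$ has been computed in
a stable range in \cite{CM09} and \cite{CR17}.
\end{rema}

\begin{exam}
Condition \eqref{cond} does not imply integrality. The element of order three
in $\pi_9(S^6)$ lifts to $\pi_9(S^5\cup_3e^6)$. Use a lift to form
$K=S^5\cup_3e^6\cup e^{10}$. Then $H_{10}(K;\Z)=\Z$, and for a generator
$y\in H^5(K;\Z/3)$ the class $P^1\beta y$ generates $H^{10}(K;\Z/3)$. On a
closed oriented $10$--manifold, $P^1:H^6\to H^{10}$ is multiplication by a
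class $q$ which is the reduction of $\pm p_1$. There we have
$P^1\beta y=\beta(qy)=0$ for every $y$ of degree five. Hence
$R_{10}(K)\subseteq3\Z$. Let $M$ be the boundary of a regular neighborhood of
$K$ in $\R^{22}$. The map $M\to K$ is an isomorphism on $H_{10}$, so a closed
$10$--form with period $1/3$ on the generator satisfies \eqref{cond}. It is
not integral, but it induces a prequantizable form on $\Gr_8(M)$.
\end{exam}

Odd $n$ can be reduced to even $n$ by means of circle bundles. Let $LM$ be
the free loop space and $u\in H^2(BS^1;\Q)$ a generator. We use Goodwillie's
theorem \cite[V.3]{G85} that $H^*_{S^1}(LM;\Q)[u^{-1}]=\Q[u,u^{-1}]$ for
simply connected $M$. A similar use of it is made in \cite{Z22}.

\begin{theo}\label{odd}
Let $M$ be closed and simply connected, let $n$ be odd and $m\geq2n+3$. Then
$S_n(M)$ has finite index in $H_{n+2}(M;\Z)$. In particular $\tilde\alpha$ is
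exact only if $\alpha$ is exact, and prequantizable only if $[\alpha]$ is
rational.
\end{theo}

\begin{proof}
We use rational coefficients. Consider the circle bundle
$$
p:LM\times ES^1\to Y=LM\times_{S^1}ES^1
$$
and the map $e:LM\to M$ evaluating at the base point. We claim that
$p_!e^*:H^{n+2}(M)\to H^{n+1}(Y)$ is injective. If $p_!e^*y=0$, the Gysin
sequence gives $z\in H^{n+2}(Y)$ with $e^*y=p^*z$. Since $z$ has odd degree,
it is annihilated by a power of $u$. Its restriction to the constant loops
lies in $H^*(M)[u]$, where $u$ is not a zero divisor, so this restriction is
zero. But its constant term is $y$. This proves the claim.

The dual map $H_{n+1}(Y)\to H_{n+2}(M)$ is therefore onto. It sends the class
of a closed oriented manifold $W\to Y$ to the class of the induced circle
bundle over $W$, mapped to $M$ by $e$. By \cite{T54} such $W$ span
$H_{n+1}(Y)$. As $\dim W=n+1$ is even, Proposition~\ref{dominate} lets us
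replace $W$ by a bundle of $(n-1)$--manifolds over a surface. The circle
bundle over it is then a bundle of $n$--manifolds over that surface. By
Lemma~\ref{generic}, $S_n(M)$ spans $H_{n+2}(M;\Q)$.
\end{proof}

\begin{exam}
For $n=1$ and $M$ as in Theorem~\ref{odd} we even have $S_1(M)=H_3(M;\Z)$,
because $\pi_3(M)\to H_3(M;\Z)$ is onto and $S^3$ fibers over $S^2$. Some
assumption on $\pi_1(M)$ is needed. A circle bundle over a surface has no map
of non-zero degree to a closed hyperbolic $3$--manifold, see \cite{KN13}. So
if $\alpha$ is pulled back from such a manifold, $\tilde\alpha$ is exact on
$\Gr_1(M)$.
\end{exam}

\section{Codimension two Grassmannians}\label{sec:two}

Now let $\nu$ be a volume form on $M$. By \eqref{period}, the period of
$\tilde\nu$ over a family in $\Gr_{m-2}(M)$ is $d\int_M\nu$, where $d$ is the
degree of $\ev:E\to M$. We call $d$ the degree of the family.

Throughout this section $H^1(M;\Z)=0$, and $N\in\Gr_{m-2}(M)$ is non-empty
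and null-homologous over $\Z$. Let $\mathcal M$ be its component, $X$ the
complement of an open tubular neighborhood of $N$, and $\pi=\pi_1(X)$. There
is a unique homomorphism $\phi:\pi\to\Z$ taking the value $1$ on all oriented
meridians, the linking number with $N$. It defines an infinite cyclic cover
$\tilde X$ with deck transformation $t$.

To compute periods on $\mathcal M$ it suffices to consider families which
pass through $N$ and have a connected base $\Sigma$ of positive genus. The
exteriors of the $N_u$ form a bundle $\mathcal X\to\Sigma$ with fiber $X$.
With $\Pi=\pi_1(\mathcal X)$ we get an exact sequence
$1\to\pi\to\Pi\to\pi_1(\Sigma)\to1$. Let $a_i,b_i$ be standard generators of
$\pi_1(\Sigma)$.

\begin{lemm}\label{comm}
Suppose the family has degree $d$.
\begin{enumerate}
\item\label{comm1}
For any lifts $A_i,B_i\in\Pi$ of $a_i,b_i$, the element
$w=\prod_i[A_i,B_i]\in\pi$ satisfies $\phi(w)=\pm d$.
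\item\label{comm2}
On each $H_j(\tilde X;\C)$, the map $t^d$ is a product of commutators of
$\C[t,t^{-1}]$--linear automorphisms.
\end{enumerate}
\end{lemm}

\begin{proof}
We describe the submanifolds by complex equations, as in \cite{CI25}. The
cooriented submanifold $E\subset\Sigma\times M$ is the transverse zero set of
a section of a complex line bundle, whose Chern class is dual to $E$. Since
$H^1(M;\Z)=0$ we have $H^2(\Sigma\times M)=H^2(\Sigma)\oplus H^2(M)$. The
second component of the Chern class is dual to $N$, hence zero. The first is
the intersection number of $E$ with $\Sigma\times\{x\}$, which is $\pm d$. So
the line bundle is pulled back from one of degree $\pm d$ on $\Sigma$. Let
$C\to\Sigma$ be the unit circle bundle of the latter. The phase of the
section is a map $\psi:\mathcal X\to C$ over $\Sigma$, and on the fiber $X$
it induces $\phi$.

The group $\pi_1(C)$ is a central extension of $\pi_1(\Sigma)$ by the
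infinite cyclic group generated by the fiber $z$. Any lifts of the $a_i,b_i$
to it have commutator product $z^{\pm d}$. Applying $\psi_*$ to $w$ gives
\eqref{comm1}.

Pull back the universal cover of $C$ along $\psi$. The result is a covering
of $\mathcal X$ with deck group $\pi_1(C)$. It is also a bundle with fiber
$\tilde X$ over the contractible universal cover of $\Sigma$, and $z$ acts on
the fiber as $t$. So $\pi_1(C)$ acts on $H_j(\tilde X;\C)$ with the central
element $z$ acting as $t$. This proves \eqref{comm2}.
\end{proof}

\begin{theo}\label{codim2}
Let $M$ be a closed connected manifold with $H^1(M;\Z)=0$ and volume form
$\nu$, and let $\mathcal M\subseteq\Gr_{m-2}(M)$ be the component of a
non-empty null-homologous submanifold $N$. Then $\tilde\nu$ is exact on
$\mathcal M$, hence prequantizable whatever the volume of $M$, unless all of
the following hold:
\begin{enumerate}
\item\label{c1}
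$H_*(\tilde X;\C)$ is finite dimensional, and all eigenvalues of $t$ on it
are roots of unity.
\item\label{c2}
$\chi(N)=\chi(M)$.
\item\label{c3}
$\sign(M)=0$.
\end{enumerate}
\end{theo}

\begin{proof}
If $\tilde\nu$ is not exact, Lemma~\ref{weil} provides a family of degree
$d\neq0$. The module $H_j(\tilde X;\C)$ is finitely generated over
$\C[t,t^{-1}]$, say of rank $r_j$. Tensor it with $\C(t)$ and take
determinants in Lemma~\ref{comm}\eqref{comm2}. This gives $t^{dr_j}=1$, so
$r_j=0$ and the module is finite dimensional. Automorphisms commuting with
$t$ preserve the generalized eigenspaces of $t$. Taking determinants on the
one for $\lambda$, of dimension $r>0$, gives $\lambda^{dr}=1$. This proves
\eqref{c1}. Moreover $\chi(M)-\chi(N)=\chi(X)=\sum_j(-1)^jr_j=0$, which is
\eqref{c2}.

For \eqref{c3} we may assume $4\mid m$. The normal bundle of $N$ is trivial,
its Euler class being the restriction of the class dual to $N$. Choose the
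trivialization so that on $\partial X=N\times S^1$ the class $\phi$ comes
from $S^1$. Glue two copies of $X$ by $(x,\zeta)\mapsto(x,\bar\zeta)$. This
map reverses the orientation of $\partial X$, so the closed manifold $Y$
obtained is oriented compatibly with both copies. By Novikov additivity
$\sign(Y)=2\sign(X)=2\sign(M)$.

The classes $\phi$ and $-\phi$ on the two copies extend to a homomorphism
$\pi_1(Y)\to\Z$. Send $1\in\Z$ to a complex number $\omega$ of modulus one
which is not a root of unity. This defines a flat unitary line bundle on $Y$.
By \eqref{c1}, the maps $t-\omega^{\pm1}$ are invertible on
$H_*(\tilde X;\C)$. By the Wang sequence the twisted homology of both copies
of $X$ vanishes. So does that of $N\times S^1$, hence that of $Y$. Thus the
twisted signature of $Y$ is zero. By the index theorem \cite{AS68} it equals
$\sign(Y)$, since a flat line bundle has trivial Chern character.
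\end{proof}

\begin{exam}
Suppose $H^1(M;\Z)=H^2(M;\Z)=0$ and $\sign(M)\neq0$, as for the quaternionic
and the octonionic projective plane. Then $\tilde\nu$ is exact on the whole
of $\Gr_{m-2}(M)$. So in codimension two condition \eqref{cond} need not be
necessary, even if $n$ is even and $M$ is simply connected.
\end{exam}

\begin{rema}
Both homological assumptions are needed. A pencil of lines in
$\mathbb{CP}^2$ is a family of degree one, although the signature is $1$. On
$T^2=\R^2/\Z^2$, a positive point at $(x,y)$ and a negative point at
$(x+\frac12,0)$ form a null-homologous family of degree one, although
$\chi(N)\neq\chi(T^2)$.
\end{rema}

\section{Knots and links}

Let $L\subset S^3$ be a non-empty oriented link. We keep the notation of
Section~\ref{sec:two}, with $N=L$. For a smooth circle action $\rho$ on $S^3$
leaving $L$ invariant, let $\lk(\rho)$ be the linking number of $L$ with the
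loop $s\mapsto\rho_s(x)$. It does not depend on $x\notin L$. We also regard
$\rho$ as a loop in $\Diff(S^3)$.

\begin{lemm}\label{lower}
If $\rho^j$ is null-homotopic in $\Diff(S^3)$, then $\mathcal M$ contains a
family of degree $\pm j\lk(\rho)$.
\end{lemm}

\begin{proof}
Let $g_u$, $u\in D^2$, be a smooth null-homotopy, radially constant near the
boundary. The links $g_u(L)$ form a family over $D^2/\partial D^2=S^2$. Its
degree counts, with signs, the points $u$ with $x\in g_u(L)$, for a generic
$x\notin L$. Up to sign this is the intersection number of $L$ with the disc
$u\mapsto g_u^{-1}(x)$, whose boundary is $s\mapsto\rho_s^{-j}(x)$.
\end{proof}

For the converse we use the JSJ decomposition, as is done in the work of
Hatcher and Budney on spaces of knots, see \cite{B10}. We only need
fundamental groups, and refer to \cite{AFW} for the following facts. If $L$
is not split, then $X$ contains a minimal family of incompressible tori,
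unique up to isotopy, which cuts it into hyperbolic and Seifert fibered
pieces. The fibers of two adjacent Seifert pieces are not parallel on their
common torus. A solid torus or $T^2\times[0,1]$ occurs as a piece only if $L$
is the unknot or a Hopf link. We exclude these two cases for the moment.

Let $Y$ be a piece, $T$ a component of $\partial Y$, and $P=\pi_1(T)$.
Suppose $Y$ is Seifert fibered with regular fiber $f\in P$. Since $S^3$
contains neither a Klein bottle nor a non-separating torus, the base is
planar and has at most one cone point of order two. Hence $f$ is central and
$$
Q=\pi_1(Y)/\langle f\rangle
=\langle q_1,\dotsc,q_r\mid q_1\cdots q_r=1,\ q_j^{n_j}=1\rangle,
\qquad r\geq3,
$$
with one generator for each cone point and one, with $n_j=\infty$, for each
boundary circle. We let $q_1$ generate $P/\langle f\rangle$. Call an
automorphism of $\pi_1(Y)$ \emph{tame} if it fixes $P$ pointwise and, in the
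Seifert case, sends every $q_j\in Q$ to a conjugate of itself.

\begin{lemm}\label{piece}
Suppose that conjugation by $w\in P$ is a product of commutators of tame
automorphisms of $\pi_1(Y)$. Then $w=1$ if $Y$ is hyperbolic, and
$w\in\langle f\rangle$ if $Y$ is Seifert fibered.
\end{lemm}

\begin{proof}
In the hyperbolic case, Mostow--Prasad rigidity shows that tame automorphisms
are induced by isometries of $\mathbb H^3$ which centralize $P$. These are
the translations of the corresponding horospheres, so they commute. Thus $w$
is central, and $w=1$.

In the Seifert case, tame automorphisms descend to the quotient $Q'$ of $Q$
obtained by killing $q_4,\dotsc,q_r$. As $(n_2,n_3)\neq(2,2)$, this is a
hyperbolic triangle group, in which $q_1$ is parabolic. Triangle groups are
rigid, so the induced automorphisms come from isometries of $\mathbb H^2$
centralizing $q_1$. Again these commute. So the image of $w$ in $Q'$ is
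central, hence trivial. Finally, $P/\langle f\rangle$ injects into $Q'$.
\end{proof}

\begin{theo}\label{links}
Let $\nu$ be a volume form on $S^3$, and let $\mathcal M$ be the component of
a non-empty oriented link $L$.
\begin{enumerate}
\item\label{l1}
The form $\tilde\nu$ is not exact on $\mathcal M$ if and only if $L$ is
invariant under a smooth circle action $\rho$ with $\lk(\rho)\neq0$.
\item\label{l2}
If $L$ is a knot, the group of periods of $\tilde\nu$ on $\mathcal M$ is
generated by $d(L)\int_{S^3}\nu$, where
$$
d(L)=\begin{cases}
1&\text{for the unknot,}\\
pq&\text{for a $(p,\pm q)$--torus knot with $p,q\geq2$ and $pq$ odd,}\\
2pq&\text{for a $(p,\pm q)$--torus knot with $p,q\geq2$ and $pq$ even,}\\
0&\text{for all other knots.}
\end{cases}
$$
Thus $\tilde\nu$ is prequantizable on $\mathcal M$ if and only if
$d(L)\int_{S^3}\nu\in\Z$.
\end{enumerate}
\end{theo}

\begin{proof}
Every smooth circle action $\rho$ on $S^3$ is conjugate to an orthogonal one
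\cite{O72}, and $\pi_1(SO(4))=\Z/2$. So $\rho^2$ is null-homotopic, and one
direction of \eqref{l1} follows from Lemma~\ref{lower}.

Conversely, suppose there is a family of degree $d\neq0$. If a sphere split
$L$, both sides would contain meridians and so have vanishing $H_0$ with
coefficients in $\C(t)$. The Mayer--Vietoris sequence would give
$H_1(X;\C(t))\neq0$, contrary to Theorem~\ref{codim2}\eqref{c1}. So $L$ is
not split. For the unknot and the Hopf links the required action exists,
namely the rotation about one component. We exclude them from now on.

Every monodromy of $\mathcal X\to\Sigma$ is represented by a diffeomorphism
of $S^3$ which preserves $X$ and the family of JSJ tori. Among such
diffeomorphisms consider those which preserve each piece and each boundary
torus $T$ of a piece, act trivially on each $H_1(T)$, and fix the conjugacy
classes of the $q_j$ in all Seifert pieces. They form a subgroup of finite
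index. Indeed, $H_1(T)$ is the direct sum of the kernels of the maps to the
homology of the two sides of $T$ in $S^3$, and on these infinite cyclic
groups only signs can occur. Moreover, each $Q$ has finitely many conjugacy
classes of elements of finite order. Passing to a finite cover of $\Sigma$
multiplies $d$ by a positive integer. So we may assume that all monodromies
are represented in this subgroup.

Let $T$ be a JSJ torus if there is one, and a component of $\partial X$
otherwise. Put the base point on $T$, and isotope the representatives, within
the subgroup, so that they fix it. Choose the lifts $A_i,B_i$ of
Lemma~\ref{comm} so that conjugation by them induces on $\pi$ the same
automorphisms as these representatives. Then conjugation by $w$ is a product
of commutators of automorphisms which preserve, and are tame on, the groups
of the pieces adjacent to $T$. Recall that $\phi(w)=\pm d\neq0$.

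Suppose $T$ is a JSJ torus, between pieces $Y$ and $Y'$. The groups
$\pi_1(Y)$ and $\pi_1(Y')$ are not abelian, so each fixes exactly one vertex
of the Bass--Serre tree. As $w$ normalizes both, it fixes both vertices and
thus lies in $P$. Apply Lemma~\ref{piece} on both sides. Either one piece is
hyperbolic, or $w$ is a power of two non-parallel fibers. In both cases
$w=1$, a contradiction.

So $X$ consists of a single piece. Now $w$ centralizes $P$, which is its own
centralizer in $\pi$, and so $w\in P$. By Lemma~\ref{piece}, $X$ is Seifert
fibered and $w$ is a power of $f$. Hence $\phi(f)\neq0$. Since the base is
orientable, the fibers are the orbits of a circle action. It extends over the
tubular neighborhood of $L$ to an action $\rho$ preserving $L$, and
$\lk(\rho)=\pm\phi(f)\neq0$. This proves \eqref{l1}.

We turn to \eqref{l2}. The Hopf action is null-homotopic in $SO(4)$ and its
orbits are unknots with linking number $\pm1$. By Lemma~\ref{lower} the
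unknot admits a family of degree $\pm1$. The only other knots with Seifert
fibered exterior are the torus knots, so for all remaining knots the periods
vanish.

Let $L$ be a regular orbit of the orthogonal action $\rho$ with coprime
weights $(p,\pm q)$, where $p,q\geq2$. Then $\lk(\rho)=\pm pq$, and $\rho^j$
is null-homotopic in $SO(4)$ if and only if $j(p+q)$ is even. By
Lemma~\ref{lower} the degree $\pm d(L)$ occurs. Now take any family, of
degree $d$, and choose the lifts $A_i,B_i$ in the fundamental group of the
torus bundle $\partial\mathcal X$. Then $w\in P$. The monodromies preserve
meridian and longitude, so the lifts centralize $P$ and act trivially on
$H_1(X)$. In $Q=\Z/p*\Z/q$, elements of finite order with the same image in
the abelianization are conjugate. So the lifts act tamely, and no cover of
$\Sigma$ is needed. Lemma~\ref{piece} gives $w=f^j$, whence $d=\pm jpq$.

Finally identify $\partial\mathcal X$ with the unit normal bundle of the
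knots in the round sphere. A point of a knot, its unit tangent vector and a
unit normal vector determine an oriented frame of $\R^4$. This gives a map
$\partial\mathcal X\to SO(4)$, which sends the orbit $f$ to a translate of
the loop $\rho$. As $w$ is a product of commutators in
$\pi_1(\partial\mathcal X)$, the loop $\rho^j$ is null-homotopic. So $j(p+q)$
is even, and $d$ is a multiple of $d(L)$.
\end{proof}

\section{Universal central extension}

Let $m\geq3$ and let $\nu$ be any volume form on $M$. Write $G=\Ham(M,\nu)$
for the connected regular Fr\'echet Lie group of exact volume preserving
diffeomorphisms, and $\goe$ for its Lie algebra. Assigning to $\beta$ the
vector field $X$ with $i_X\nu=d\beta$ gives the central extension
\begin{equation}\label{lich}
0\to\zoe=H^{m-2}(M;\R)\to
\hat\goe=\Omega^{m-2}(M)/d\Omega^{m-3}(M)\to\goe\to0.
\end{equation}
It is shown in \cite{JRV} that $\hat\goe$ is perfect and that \eqref{lich} is
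the universal central extension among locally convex Lie algebras. The
integral points of $\zoe^*$ give extensions of $G$ by $S^1$, see \cite{I96},
\cite{HV04} and \cite{DJNV21}. The next lemma shows that no lattice is
needed. Its first step is an argument of Gottlieb \cite{G69}. For
$\pi_2(M)=0$ the corresponding vanishing was noted by Neeb \cite{N04}.

\begin{lemm}\label{sphere}
For every smooth $F:S^2\to\Diff(M)$ with $F(u_0)=\mathrm{id}$ and every
$N\in\Gr_{m-2}(M)$, the family $u\mapsto F(u)(N)$ has degree zero.
\end{lemm}

\begin{proof}
Let $\Phi:S^2\times M\to M$ be the adjoint of $F$, and let $\sigma$ be the
fundamental cohomology class of $S^2$. On real cohomology
$\Phi^*a=a+\sigma D(a)$, where $D$ is a derivation of degree $-2$. Let
$0\neq a\in H^2(M;\R)$, and let $k$ be minimal with $a^k=0$. Then
$kD(a)a^{k-1}=0$, so the number $D(a)$ vanishes. Applying $D$ to $a[\nu]=0$
gives $aD[\nu]=0$ for all $a\in H^2(M;\R)$. By Poincar\'e duality $D[\nu]=0$.
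The period of $\tilde\nu$ over the family is $\int_ND[\nu]$.
\end{proof}

\begin{theo}\label{univ}
Let $M$ be a closed connected manifold of dimension $m\geq3$ with an
arbitrary volume form. Then \eqref{lich} integrates to a central extension of
Lie groups
$$
1\to H^{m-2}(M;\R)\to G^\sharp\to G\to1.
$$
Every component of $\Gr_{m-2}(M)$ is a coadjoint orbit of $G^\sharp$. The
universal cover of $G^\sharp$ is universal among the central extensions of
$G$ by regular abelian Fr\'echet Lie groups.
\end{theo}

\begin{proof}
Choose submanifolds $N_1,\dotsc,N_r$ representing a basis of
$H_{m-2}(M;\R)$. Integration over them splits \eqref{lich} linearly. Up to
sign, the components of the resulting cocycle are $\int_{N_j}i_Yi_X\nu$. The
left invariant $2$--form on $G$ extending the $j$-th component is the pull
back of $\tilde\nu$ under $g\mapsto g(N_j)$. By Lemma~\ref{sphere} its
periods on $\pi_2(G)$ vanish. A cocycle with this property integrates to a
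central extension of the universal cover of $G$ by the vector group $\zoe$
\cite[Theorem~7.9]{N02}. Call this extension $\hat G$. It is simply
connected.

Let $Z$ be the kernel of $\hat G\to G$. Since $\hat\goe$ is perfect, an
automorphism of $\goe$ has at most one lift to $\hat\goe$. Hence $Z$ acts
trivially on $\hat\goe$ and is central. Its identity component $\zoe$ is
divisible, so $Z\cong\zoe\times\pi_1(G)$. Put $G^\sharp=\hat G/\pi_1(G)$.

By the same uniqueness, the adjoint action on $\hat\goe$ is the natural
action of $G$ on forms. So $N\mapsto\int_N\in\hat\goe^*$ is equivariant. This
map is injective and is a moment map for $\tilde\nu$, and $G$ acts
transitively on each component \cite[Lemma~3 and Proposition~2]{HV04}. Thus
it identifies each component with a coadjoint orbit.

Finally let $H\to G$ be a central extension by a regular abelian Fr\'echet
Lie group. There is a unique continuous homomorphism from $\hat\goe$ to the
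Lie algebra of $H$ covering the identity of $\goe$. As $H$ is regular and
$\hat G$ is simply connected, it integrates to a unique homomorphism
$\hat G\to H$ over $G$, see \cite[38.6 and 40.3]{KM97}.
\end{proof}

\end{document}
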